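\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{ex}[teo]{Example}
\newtheorem{defn}[teo]{Definition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\inte}{\mathrm{int}\,}
\newcommand{\dem}{\noindent\textbf{Proof:\ }}
\newcommand{\fim}{\ $\Box$\medskip}

\begin{document}

\title{Coxeter Chambers as Leaf Spaces and as Orbit Spaces\footnote{2020 Mathematics Subject Classification: 53C12, 57R30, 57S15. Key words and phrases: singular riemannian foliations, polar actions, singular holonomy, reflection groups, spin representations.}}
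\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The leaf space of a singular riemannian foliation with sections on a compact simply connected manifold is the chamber of a reflection group, and its dihedral angles belong to $\{\pi/2,\pi/3,\pi/4,\pi/6\}$. We study which chambers occur.

We prove that every chamber with these angles is the leaf space of a singular riemannian foliation on a compact simply connected manifold. This answers a question of Lytchak for all compact developable Coxeter orbifolds. For proper isometric actions on simply connected manifolds we find exactly one further obstruction: two faces with conjugate reflections cannot meet at the angle $\pi/6$. In its absence the action can be chosen polar, and the foliation can be chosen with sections. As a consequence we determine all Coxeter groups that arise from polar actions on compact simply connected manifolds, and we exhibit a hyperbolic triangle that is a leaf space but not an orbit space.
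\end{abstract}

\section{Introduction}

This section describes the realization problem for leaf spaces and presents the two theorems of the paper (Theorem \ref{leaf} and Theorem \ref{orbit}). We first fix the terminology, which is that of Molino \cite{Molino} and Alexandrino \cite{Ale}.

\begin{defn}
\emph{A \emph{singular riemannian foliation} of a complete riemannian manifold $M$ is a decomposition $\F$ into connected immersed submanifolds, the leaves, such that
\begin{enumerate}
\item the smooth vector fields tangent to the leaves span the tangent spaces of all leaves,
\item a geodesic that starts orthogonally to a leaf is orthogonal to the leaves at all times.
\end{enumerate}
It has \emph{sections}, and is called a s.r.f.s., if each point lies on a complete totally geodesic immersed submanifold that meets all leaves, always orthogonally. A proper isometric action of a connected Lie group is \emph{polar} if its orbits form a s.r.f.s.}
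\end{defn}

By the slice theorem of \cite{Ale}, a s.r.f.s. is modelled near each point on an isoparametric foliation of a euclidean space. It is also shown there that the singular points of a section lie on totally geodesic hypersurfaces, and that the reflections in these hypersurfaces belong to the singular holonomy. When $M$ is compact and simply connected the reflections account for all of the holonomy, by Alexandrino and T\"oben \cite{AT} and Lytchak \cite{Ly}. The leaf space is then of the following kind, with $\Sigma$ the universal cover of a section.

\begin{defn}
\emph{Let $\Sigma$ be a complete simply connected riemannian manifold, and let $W$ be a discrete cocompact group of isometries generated by reflections in hypersurfaces. The closure $C$ of a component of the complement of the mirrors is called a \emph{Coxeter chamber}. It is isometric to $\Sigma/W$. We call $C$ \emph{crystallographic} if its dihedral angles belong to $\{\pi/2,\pi/3,\pi/4,\pi/6\}$.}
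\end{defn}

The slice theorem and M\"unzner's theorem \cite{Mu} on isoparametric hypersurfaces force the leaf space to be crystallographic. This is a local restriction. Lytchak \cite{Ly} asked which Coxeter orbifolds are in fact leaf spaces of singular riemannian foliations on simply connected manifolds. Classical examples give the right-angled chambers (torus actions), the spherical simplices of Weyl groups (isotropy representations of symmetric spaces) and the euclidean simplices of affine Weyl groups (compact groups acting on themselves by conjugation).

Grove and Ziller \cite{GZ} showed how to build a polar action from a chamber whose strata are labelled by compatible subgroups of one Lie group, and obtained further examples in this way. Corro and May-Custodio \cite{CM} recently proved the corresponding reconstruction theorem for foliations. In both results the compatible labels are part of the hypothesis. Our concern is whether anything exists over a given chamber.

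\vspace{4mm}
\textbf{Theorem \ref{leaf}}
\emph{A Coxeter chamber is isometric to the leaf space of a singular riemannian foliation with closed leaves on a compact simply connected manifold if and only if it is crystallographic.}
\vspace{4mm}

For group actions the answer is different, because of a global obstruction.

\begin{defn}
\emph{Two faces of a crystallographic chamber are \emph{conjugate} if they are joined by a chain of faces in which consecutive members meet at the angle $\pi/3$. Equivalently, their reflections are conjugate in $W$. A chamber is \emph{admissible} if it is crystallographic and no two conjugate faces meet at the angle $\pi/6$.}
\end{defn}

We say that $C$ \emph{has a corner of type $E_8$} if the stabilizer in $W$ of some point has an irreducible factor of type $E_8$. This never happens if $\dim C\leq 7$.

\vspace{4mm}
\textbf{Theorem \ref{orbit}}
\emph{For a Coxeter chamber $C$ the following are equivalent:
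\begin{enumerate}
\item[a)] $C$ is admissible;
\item[b)] $C$ is isometric to the orbit space of a polar action on a complete simply connected manifold;
\item[c)] $C$ is isometric to the orbit space of a proper isometric action of a connected Lie group on a complete simply connected manifold.
\end{enumerate}
In this case $C$ is also the leaf space of a s.r.f.s. on a compact simply connected manifold. If moreover $C$ has no corner of type $E_8$, then the group and the manifold in b) can be chosen compact.}
\vspace{4mm}

From this we obtain the complete list of Coxeter systems that arise from polar actions of compact groups on compact simply connected manifolds (Corollary \ref{groups}). We also see that every compact crystallographic hyperbolic simplex is the orbit space of such an action, with the single exception of the triangle with angles $\pi/3,\pi/3,\pi/6$. That triangle is nevertheless a leaf space.

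Three questions are not settled here. We do not know whether a chamber that is not admissible can be the leaf space of a foliation \emph{with sections} on a simply connected manifold. We do not know whether corners of type $E_8$ can really force the group to be noncompact. Finally, we do not treat the non-developable orbifolds, which Lytchak's question also allows.

The groups in Theorem \ref{orbit} come from the spin representations of maximal compact subalgebras of Kac--Moody algebras. These were found in supergravity \cite{BHP,DKN}, and were extended to symmetrizable Cartan matrices by Hainke, K\"ohl and Levy \cite{HKL} by unfolding the Dynkin diagram. We also use their spin $3/2$ version, due to Kleinschmidt and Nicolai \cite{KN} (see also \cite{LK}). The diagram of a chamber need not carry any symmetrizable Cartan matrix, so we introduce a more flexible unfolding in which vertices may lose neighbors in pairs.

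To reach the remaining chambers we halve angles $\pi/3$ by a surgery. It rests on Miyaoka's observation \cite{Mi} that the Hopf map $\Sp^7\to\Sp^4$ relates the isoparametric hypersurfaces with six and with three principal curvatures. The gluing maps of the surgery are diffeomorphisms that do not come from a Lie group action.

Section 2 deals with the local models and Section 3 with the representations. Both theorems are proved in Section 4, and Section 5 contains examples.

\section{Local models}

Let $C\subset\Sigma$ be a Coxeter chamber with faces $F_i$, $i\in I$, which we take to be connected. We assume $I\neq\emptyset$, since otherwise the foliation of $\Sigma$ by points does everything we want. For $c\in C$ put $J(c)=\{i: c\in F_i\}$.

We use the following standard facts \cite{Davis}. The chamber is a simply connected manifold with corners. No face meets itself, and two faces that meet do so at a constant angle $\pi/m_{ij}$. We put $m_{ij}=\infty$ for disjoint faces. The reflections $s_i$ in the faces make $W$ a Coxeter group with matrix $(m_{ij})$, and the stabilizer of $c$ is the finite subgroup $W_{J(c)}$. Conversely, a compact riemannian orbifold locally modelled on finite reflection groups is a Coxeter chamber if its underlying space is simply connected, no face meets itself, and any two faces that meet do so at a constant angle.

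\begin{prop}[\cite{LT,Ly}]
\label{necessary}
Let $\F$ be a singular riemannian foliation with closed leaves on a complete simply connected manifold, with leaf space isometric to a Coxeter chamber $C$. Then the infinitesimal foliation on each normal space of a leaf is isoparametric, and its leaf space is the corresponding tangent cone of $C$. In particular $C$ is crystallographic.
\end{prop}
\dem The infinitesimal foliations are isoparametric because the leaf space is an orbifold \cite{LT}. By \cite{Ly}, on a simply connected manifold such a foliation has no exceptional leaves if its leaf space is a Coxeter orbifold. The tangent cone is the quotient of the infinitesimal leaf space, which is a Weyl chamber, by a finite holonomy group. This group fixes an interior point of the Weyl chamber, and so it is trivial. The last claim is M\"unzner's theorem \cite{Mu}.\fim

All slices in our constructions will be isotropy representations of split real forms. Let $(a_{ij})_{i,j\in J}$ be a Cartan matrix of finite type. Let $\fg_J=\fk_J\oplus\fp_J$ be the split real semisimple Lie algebra with Chevalley generators $e_i,f_i$, where $[[e_i,f_i],e_j]=a_{ij}e_j$, and with Cartan involution $e_i\mapsto -f_i$. The elements $x_i=e_i-f_i$ generate $\fk_J$, and the $[e_i,f_i]$ span a maximal abelian subspace $\fa_J$ of $\fp_J$. Let $K_J$ be the simply connected group with Lie algebra $\fk_J$, and let $\Lambda_J$ be the subgroup fixing $\fa_J$ pointwise. We recall that:
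\begin{enumerate}
\item[(S1)] $K_J$ acts on $\fp_J$ with section $\fa_J$ and Weyl group $W_J$, and $n_i=\exp(\pi x_i/2)$ induces $s_i$. We write $q_J:\fp_J\to\fa_J^+$ for the orbit map onto the closed Weyl chamber.
\item[(S2)] $K_J/\Lambda_J$ is compact, and $\Lambda_J$ is generated by the elements $n_i^2$. Indeed $\Lambda_J$ is the fundamental group of the real flag manifold, and the $n_i^2$ correspond to the Bruhat cells of dimension one \cite{Wi}. The element $n_i^2$ multiplies $e_j$ and $f_j$ by $(-1)^{a_{ij}}$.
\item[(S3)] If $v\in\fa_J^+$ lies exactly on the walls indexed by $J'\subset J$, then its stabilizer is generated by $\exp\fk_{J'}$ and $\Lambda_J$, and the normal space of its orbit is $\fa_J+\fp_{J'}$.
\end{enumerate}

Put $p_0(t)=t$, $p_1(t)=t^2+1$, $p_2(t)=t(t^2+4)$ and $p_3(t)=(t^2+1)(t^2+9)$. The roots of $p_n$ are $\sqrt{-1}\,(n-2l)$ for $0\leq l\leq n$. Note that $p_{n-2}$ divides $p_n$.

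\begin{lema}[Berman \cite{Be}]
\label{berman}
The relations $p_{-a_{ij}}(\ad x_i)\,x_j=0$, $i\neq j$, give a presentation of $\fk_J$.
\end{lema}
\dem They hold by the representation theory of $\mathfrak{sl}_2$. Their leading terms are the Serre relations. So the dimension of the algebra they define is at most the number of positive roots, which is $\dim\fk_J$.\fim

Let $K_J$ and $W_J$ act trivially on $\R^k$. For an invariant neighborhood $\Omega$ of $0$ in $\R^k\times\fa_J$ we put $\widehat\Omega=K_J\cdot\Omega\subset\R^k\times\fp_J$. We shrink such neighborhoods whenever necessary.

\begin{lema}[Michor \cite{Mic}, Mendes \cite{Me}]
\label{extension}
\ 
\begin{enumerate}
\item[a)] A smooth $W_J$-equivariant map $\Omega\to\R^k\times\fa_J$ extends to a smooth $K_J$-equivariant map $\widehat\Omega\to\R^k\times\fp_J$.
\item[b)] A $W_J$-invariant metric on $\Omega$ extends to a $K_J$-invariant metric on $\widehat\Omega$ for which $\Omega$ is orthogonal to the orbits.
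\end{enumerate}
\end{lema}
Item a) is Michor's theorem that invariant forms on a section extend to basic forms, applied to $1$-forms. Applying it to a map and to its inverse, we see that diffeomorphisms extend to diffeomorphisms.

Now let $C$ be crystallographic, $c\in C$ and $J=J(c)$, and choose a Cartan matrix for $W_J$. A \emph{chart} at $c$ is a $W_J$-equivariant diffeomorphism $\psi$ from some $\Omega$ onto a neighborhood of $c$ in $\Sigma$, under which $0$ corresponds to $c$ and $\R^k\times\fa_J^+$ corresponds to $C$. The map $\psi\circ(\mathrm{id}\times q_J):\widehat\Omega\to C$ is called a \emph{local model} at $c$. By item a), a change of chart only changes it by an equivariant diffeomorphism of the source.

\begin{defn}
\emph{A \emph{split realization} of $C$ is a map $\Pi$ from a closed manifold $M$ onto $C$ such that
\begin{enumerate}
\item near each $p\in M$ the map $\Pi$ is a submersion followed by a local model at $\Pi(p)$,
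\item all fibers are connected, and the fibers over $\inte C$ have finite fundamental group.
\end{enumerate}}
\end{defn}
This notion depends only on the smooth orbifold underlying $C$.

\begin{prop}
\label{metric}
Let $\Pi:M\to C$ be a split realization.
\begin{enumerate}
\item[a)] $M$ has a metric for which the fibers form a singular riemannian foliation and $\Pi$ induces an isometry from the leaf space onto $C$.
\item[b)] The universal cover of $M$ is compact and is again a split realization of $C$.
\end{enumerate}
\end{prop}
\dem a) Locally the fibers are products of an open set with orbits of $K_J$. So they are submanifolds spanned by smooth vector fields. Lemma \ref{extension} gives local metrics for which $\Pi$ is a riemannian submersion over $\inte C$. This is an affine condition on the dual metric. We patch the dual metrics by a partition of unity and obtain a metric on $M$ with the same property.

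The complement of $\Pi^{-1}(\inte C)$ has codimension two, hence $\Pi$ is $1$-Lipschitz. A shortest geodesic between two interior points of $C$ stays in the interior, and it lifts horizontally. By compactness and density we get $d(p,\Pi^{-1}(c))=d(\Pi(p),c)$ for all $p$ and $c$. The fibers are therefore equidistant closed submanifolds, which implies the condition on geodesics (see \cite{MR}).

b) The set $\Pi^{-1}(\inte C)$ is a fiber bundle over a simply connected base, and its complement has codimension two. So the fundamental group of a regular fiber maps onto $\pi_1(M)$. The same holds for a singular fiber, since its tubular neighborhood contains regular fibers. Thus $\pi_1(M)$ is finite, and all fibers have connected preimage in the universal cover.\fim

\section{Spin representations}

The aim of this section is to place all the groups $K_{J(c)}$ of an admissible chamber, up to coverings, in a single Lie group.

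We begin with a finite simple graph with vertex set $S$. Let $\Cl$ be the real algebra with generators $\gamma_s$, $s\in S$, where $\gamma_s^2=-1$, adjacent generators anticommute and all others commute. The ordered monomials $\gamma_A$, $A\subset S$, form a basis, which we declare to be orthonormal. The set $\Gamma=\{\pm\gamma_A\}$ is a finite group. We let $\Cl$ act on itself by left multiplication.

Let $\R^S$ have the basis $\alpha_s$ and the symmetric bilinear form with $(\alpha_s,\alpha_s)=2$, $(\alpha_s,\alpha_t)=-1$ for adjacent vertices, and $(\alpha_s,\alpha_t)=0$ otherwise. For $\beta\in\mathbf{Z}^S$ we write $\gamma_\beta$ for the monomial given by $\beta$ modulo $2$. We treat two cases together:
\begin{itemize}
\item the \emph{small case}, where $V=\R$ and $P_\alpha=0$ for all $\alpha\in\R^S$;
\item the \emph{large case}, where $V=\R\oplus\R^S$, the operator $P_\alpha$ vanishes on $\R$, and $P_\alpha v=(\alpha,v)\alpha$ on $\R^S$.
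\end{itemize}
Put $B_\alpha=\frac12-P_\alpha$, and define traceless operators on $E=V\otimes\Cl$ by
\[X_s=B_{\alpha_s}\otimes\gamma_s.\]
In the small case they are skew. These are the representations of \cite{HKL} and \cite{KN,LK}.

If $(\alpha,\beta)=-1$, then $B_\alpha B_\beta+B_\beta B_\alpha=B_{\alpha+\beta}$. For adjacent $s,t$ we apply this to the pairs $(\alpha_s,\alpha_t)$ and $(-\alpha_s,\alpha_s+\alpha_t)$ and find
\[[X_s,X_t]=B_{\alpha_s+\alpha_t}\otimes\gamma_s\gamma_t,\qquad [X_s,[X_s,X_t]]=-X_t.\]
For vertices that are not adjacent, $[X_s,X_t]=0$. The operator $B_{\alpha_s}$ is diagonalizable with eigenvalues in $\{1/2,-3/2\}$. Hence, with $r_s=1-P_{\alpha_s}$,
\begin{equation}
\label{weyl}
\exp(\pi X_s/2)=r_s\otimes\frac{1+\gamma_s}{\sqrt2},\qquad \exp(\pi X_s)=1\otimes\gamma_s.
\end{equation}

Suppose that $T\subset S$ spans a disjoint union of Dynkin diagrams of types $A$, $D$, $E$. By Lemma \ref{berman}, $x_s\mapsto X_s$ defines a homomorphism $\rho_T:K_T\to SL(E)$.

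\begin{lema}
\label{faithful}
The differential of $\rho_T$ is injective. Assume that we are in the large case, or that $T$ has no component $E_8$. Then $\rho_T^{-1}(1\otimes\Gamma)=\Lambda_T$.
\end{lema}
\dem The summand $\R\otimes\Cl$ of $E$ gives a homomorphism $\rho^0$ from $K_T$ to the units of the subalgebra $\Cl_T$ generated by the $\gamma_s$, $s\in T$. By induction on the height, the image of $\fk_T$ in $\Cl_T$ contains $\gamma_\beta$ for every positive root $\beta$. Distinct positive roots $\beta,\beta'$ are distinct modulo $2$, because $(\beta-\beta')/2$ has squared length strictly between $0$ and $2$. Comparing dimensions, we see that the differential of $\rho^0$ is injective.

By (S2) and (\ref{weyl}) we have $\rho_T(\Lambda_T)=1\otimes(\Gamma\cap\Cl_T)$ if $T\neq\emptyset$. So it is enough to show that $\rho_T(k)=1$ implies $k\in\Lambda_T$. Write $k=\prod k_U$, where $U$ runs over the components of $T$. Since $\Cl_T$ is the tensor product of the algebras $\Cl_U$, each $\rho^0(k_U)$ is a real scalar.

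If $U=\{s\}$, then $k_U=\exp(tx_s)$ with $\sin(t/2)=0$, and so $k_U\in\Lambda_U$. For the other components $k_U$ is central, by the injectivity just proved. Moreover $\fk_U$ is semisimple, so $\fp_U$ is absolutely irreducible and $k_U$ acts on it as $\pm1$. Thus $k$ normalizes $\fa_T$, and it induces an element $w\in W_T$ that equals $\pm1$ on each component. We must show that $w=1$.

By (S1) and (S2), $k$ is a word in the $n_s^{\pm1}$. By (\ref{weyl}), $\rho_T(k)=r\otimes\rho^0(k)$, where $r$ is the same word in the $r_s$. Hence $r=1$. In the large case $r$ acts as $w$ on the span of the roots of $T$, and we are done.

Suppose now that $w=-1$ on a component $U$ that is not $E_8$. Then $U$ has a weight $\varpi$ outside its root lattice. Adjoin to $\Cl_U$ one more generator $\gamma_*$, with $\gamma_*\gamma_s=(-1)^{(\varpi,\alpha_s)}\gamma_s\gamma_*$. Conjugation by $1+\gamma_s$ fixes the monomials that commute with $\gamma_s$ and multiplies the others by $\gamma_s$. So it sends $\gamma_*\gamma_\beta$ to $\pm\gamma_*\gamma_{\beta'}$, where $\varpi+\beta'$ is the reflection of $\varpi+\beta$ in $\alpha_s$. It follows that $\rho^0(k_U)$ conjugates $\gamma_*$ to $\pm\gamma_*\gamma_{-2\varpi}$. But $-2\varpi$ is nonzero modulo $2$, while $\rho^0(k_U)$ is a scalar. This is a contradiction.\fim

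\begin{prop}
\label{data}
Let $C$ be admissible. There are a group $G=SL(E)$ with $\dim E\geq3$, a finite subgroup $H$, and a generalized Cartan matrix $(a_{ij})_{i,j\in I}$ with the following property. For every $J$ of the form $J(c)$ the submatrix indexed by $J$ has Weyl group $W_J$, and there is a compact subgroup $G_J\subset G$ with an orthogonal representation on $\fp_J$ such that:
\begin{enumerate}
\item[1)] the Lie algebra of $G_J$ is $\fk_J$, and it acts on $\fp_J$ in the usual way;
\item[2)] $G_J=G_J^0H$, and $H$ fixes $\fa_J$ pointwise;
\item[3)] for $v$ and $J'$ as in (S3), the stabilizer of $v$ is $G_{J'}$, and it acts on $\fp_{J'}\subset\fp_J$ by its own given representation.
\end{enumerate}
If $C$ has no corner of type $E_8$, the same holds with $G=SO(E)$.
\end{prop}
\dem \emph{Step 1: the graph.} Choose a large number $N$ and even integers $N_i\in[N,2N]$, such that $N_i=N_j$ exactly when $F_i$ and $F_j$ are conjugate. Let $S$ be the disjoint union of sets $S_i$ with $N_i$ elements. There are no edges inside an $S_i$. For $i\neq j$ we define the Cartan integers and the edges as follows.
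\begin{itemize}
\item If $m_{ij}\in\{2,\infty\}$, put $a_{ij}=a_{ji}=0$ and draw no edges.
\item If $m_{ij}=3$, put $a_{ij}=a_{ji}=-1$ and draw the graph of a bijection $S_j\to S_i$.
\item If $m_{ij}=4$, order the pair arbitrarily and put $a_{ij}=-1$, $a_{ji}=-2$. Draw the graph of a map $S_j\to S_i$ whose fibers have $2$ or $0$ elements. Such a map exists because $N_j/2\leq N_i$.
\item If $m_{ij}=6$, admissibility lets us order the pair so that $N_i<N_j$. Put $a_{ij}=-1$, $a_{ji}=-3$. Draw the graph of a map $S_j\to S_i$ with $(N_j-N_i)/2$ fibers of size $3$ and all other fibers of size $1$.
\end{itemize}
In all cases, and for both orders of the pair, a vertex of $S_j$ has either $-a_{ij}$ or $-a_{ij}-2$ neighbors in $S_i$. The first value occurs at least once. We form $E$ and the $X_s$ for this graph, in the large case for $G=SL(E)$ and in the small case for $G=SO(E)$.

\emph{Step 2: the homomorphisms.} Fix $J=J(c)$ and let $T=\bigcup_{i\in J}S_i$. Over a simply laced component of $J$, the graph $T$ consists of disjoint copies of that component. Any other component of $J$ is a path with one multiple edge $\{i,j\}$, where $a_{ji}=-n$ and $n\in\{2,3\}$. Removing this edge leaves a path ending in $i$ and a path ending in $j$. A component of $T$ over it consists of one copy of the first path, with $n$ or $n-2$ copies of the second attached at its end. It is therefore of type $A$, $D$ or $E_6$. So Lemma \ref{faithful} applies to $T$.

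Put $y_i=\sum_{s\in S_i}x_s\in\fk_T$. Let $t\in S_j$ have $d$ neighbors in $S_i$. The operators $\ad x_s$, $s\in S_i$, commute. On the subspace that they generate from $x_t$, the $d$ operators of the neighbors have square $-1$ and the others vanish. Hence $p_d(\ad y_i)x_t=0$. Since $p_d$ divides $p_{-a_{ij}}$, Lemma \ref{berman} shows that $x_i\mapsto y_i$ defines a homomorphism $\varphi:K_J\to K_T$. Put $\rho_J=\rho_T\circ\varphi$. Its differential sends $x_i$ to
\[Y_i=\sum_{s\in S_i}X_s,\]
which does not depend on $J$.

Over each component of $J$ choose one component of $T$, taking one with $n$ attached copies if there is a multiple edge. Let $T'$ be their union. Every vertex of $S_j\cap T'$ has exactly $-a_{ij}$ neighbors in $S_i$, for $i\neq j$ in $J$. Therefore the sums $\sum e_s$ and $\sum f_s$ over $s\in S_i\cap T'$ are Chevalley generators of a copy of $\fg_J$ in $\fg_{T'}$, with $\fa_J\subset\fa_{T'}$. On $\fk_J$ this embedding is the $T'$-component of $d\varphi$. So $d\varphi$ is injective and $\varphi^{-1}(\Lambda_T)\subset\Lambda_J$. By Lemma \ref{faithful}, $d\rho_J$ is injective and
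\begin{equation}
\label{preimage}
\rho_J^{-1}(1\otimes\Gamma)\subset\Lambda_J.
\end{equation}

\emph{Step 3: the groups.} Let $H\subset 1\otimes\Gamma$ be generated by the elements
\[h_i=\exp(\pi Y_i)=1\otimes\prod_{s\in S_i}\gamma_s,\qquad i\in I.\]
The parity of the numbers of neighbors gives $h_iY_jh_i^{-1}=(-1)^{a_{ij}}Y_j$. So there are characters $\chi_j:H\to\{\pm1\}$ with $hY_jh^{-1}=\chi_j(h)Y_j$. Let $h$ act on $\fg_J$ by the automorphism that multiplies $e_j$ and $f_j$ by $\chi_j(h)$. Then $K_J\rtimes H$ acts on $\fp_J$, and $(k,h)\mapsto\rho_J(k)h$ is a homomorphism into $G$. Let $G_J$ be its image. It is compact by (S2).

By (\ref{preimage}), the kernel consists of the pairs $(k,\rho_J(k)^{-1})$ with $k\in\Lambda_J$. Such a pair acts trivially on $\fp_J$, because by (S2) each generator $n_i^2$ of $\Lambda_J$ acts as $h_i$ does. So $G_J$ acts on $\fp_J$. Properties 1) and 2) are clear, and 3) follows from (S3).\fim

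\section{Proof of the main results}

The first step is the gluing construction of Grove and Ziller \cite{GZ}. We include the argument because our group may be noncompact.

\begin{prop}
\label{glue}
Let $C$ be admissible and let $G$ be one of the groups of Proposition \ref{data}. Then $G$ has a polar action on a complete manifold $\widehat M$, with orbit space $C$ and principal orbit $G/H$. Furthermore $C$ has a split realization whose fibers form a s.r.f.s. with leaf space $C$.
\end{prop}
\dem Let $\widehat M$ be the quotient of $G\times C$ in which $(g,c)$ and $(g',c)$ are identified when $g^{-1}g'\in G_{J(c)}$. A chart $\psi$ at $c$, with $J=J(c)$, gives an equivariant homeomorphism from $G\times_{G_J}\widehat\Omega$ onto an open subset of $\widehat M$. It sends $[g,v]$ to $[g,\psi(v)]$ for $v\in\R^k\times\fa_J^+$.

These maps form a smooth atlas. Indeed, for such a $v$ the map $u\mapsto\psi(v+u)$ is a chart at $\psi(v)$. It is smoothly compatible with $\psi$ by property 3) and the slice theorem for the action of $G_J$ on $\widehat\Omega$. Two charts at the same point are smoothly compatible by item a) of Lemma \ref{extension}. Thus $\widehat M$ is a manifold with a proper cocompact action of $G$.

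Extend the metric that $\psi$ induces on $\Omega$ by item b) of Lemma \ref{extension}, and average it over $H$. Take the product with a metric on $G$ that is left invariant and right $G_J$-invariant, and pass to $G\times_{G_J}\widehat\Omega$. Then patch these metrics by an invariant partition of unity. Each of them makes $[e,\inte C]$ orthogonal to the orbits and induces the given metric on it, so the same holds for the result. The resulting metric is complete, and the orbit space is isometric to $C$.

Put $\bar n_i=\exp(\pi Y_i/2)$. For $h\in H$ we have $h\bar n_ih^{-1}=\bar n_i^{\pm1}$, and $\bar n_i^2\in H$. So $\bar n_i$ normalizes $H$. If $m_{ij}<\infty$, then $(\bar n_i\bar n_j)^{m_{ij}}\in H$ by (S1) and (S2). Hence $s_i\mapsto\bar n_iH$ extends to a homomorphism $w\mapsto\bar n_wH$ on $W$. Define $\sigma:\Sigma\to\widehat M$ by $\sigma(wc)=[\bar n_w,c]$. In a chart, $\sigma$ is a translate of the inclusion of $\Omega$. It is therefore an isometric immersion that meets all orbits orthogonally. It is totally geodesic on the regular part, being an integral manifold of the horizontal distribution, and hence everywhere. So the action is polar.

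For the last claim take $G=SL(E)$, and let $R$ be the subgroup of upper triangular matrices with positive diagonal. It is closed and cocompact, and it has no nontrivial compact subgroup. So it acts freely and properly on $\widehat M$, and $M=R\backslash\widehat M$ is a closed riemannian manifold. It is covered by the open sets $(R\backslash G)\times_{G_J}\widehat\Omega$, where $G_J$ acts freely on $R\backslash G\cong SO(E)$. Thus $M\to C$ is a split realization. The fibers of the riemannian submersion $\widehat M\to M$ lie in orbits of $G$. So the orbits project to a singular riemannian foliation with leaf space $C$, and the sections $g\sigma$ project to sections.\fim

\begin{teo}
\label{orbit}
For a Coxeter chamber $C$ the following are equivalent:
\begin{enumerate}
\item[a)] $C$ is admissible;
\item[b)] $C$ is isometric to the orbit space of a polar action on a complete simply connected manifold;
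\item[c)] $C$ is isometric to the orbit space of a proper isometric action of a connected Lie group on a complete simply connected manifold.
\end{enumerate}
In this case $C$ is also the leaf space of a s.r.f.s. on a compact simply connected manifold. If moreover $C$ has no corner of type $E_8$, then the group and the manifold in b) can be chosen compact.
\end{teo}
\dem Assume a). The argument for item b) of Proposition \ref{metric} shows that $\pi_1(\widehat M)$ is finite and that the orbits have connected preimages in the universal cover. So a finite cover of $G$ has a polar action on the universal cover, with orbit space $C$. Both the group and the manifold are compact if $G=SO(E)$. In the same way, the s.r.f.s. of Proposition \ref{glue} lifts to the compact universal cover of $M$. This proves b) and the two additional claims. Clearly b) implies c).

Assume c), and now let $G$ denote the group that acts. By Proposition \ref{necessary}, $C$ is crystallographic. Moreover, the identity component of an isotropy group $G_p$ has the same orbits in the slice as $G_p$. If $p$ lies over an interior point of the face $F_i$, then $G_p$ is transitive on the unit sphere $\Sp^{\mu_i}$ in the normal space of the stratum of $p$, where $\mu_i\geq1$ depends only on $i$.

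Let $q$ lie over a generic point of $F_i\cap F_j$. Write $\fg_q=\fs\oplus\mathfrak n$ as a sum of ideals, with $\mathfrak n$ the kernel of the slice representation. Up to a trivial summand this representation has cohomogeneity two. The classification of such representations \cite{HL,St} gives the following.
\begin{itemize}
\item If $m_{ij}\in\{3,6\}$, then $\mu_i=\mu_j$. If $m_{ij}=6$, this number is $1$ or $2$.
\item If $m_{ij}\in\{3,6\}$ and $\mu_i=1$, the representation of $\fs$ is that of $\fk_J$ on $\fp_J$, with $J$ of type $A_2$ or $G_2$ respectively.
\item If $m_{ij}\in\{3,6\}$ and $\mu_i=2$, it is the adjoint representation of $\mathfrak{su}(3)$ or of the compact $\fg_2$ respectively.
\end{itemize}

Suppose that two conjugate faces meet at the angle $\pi/6$. Then all faces in their conjugacy class have the same $\mu\in\{1,2\}$. Let $\kappa$ be the negative of the Killing form of $\fg$. It is positive semidefinite on every isotropy algebra, and positive definite on its semisimple part. For a face $F_i$ in the class and $p$ over an interior point of $F_i$, put
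\[\lambda_i=\inf\{\kappa(\xi,\xi):\ \xi\in\fg_p\mbox{ acts on }\Sp^\mu\mbox{ as a rotation of unit speed}\}.\]
This number is constant along orbits, and it is locally constant along the stratum by the slice theorem. So it depends only on $i$.

We compute $\lambda_i$ and $\lambda_j$ in the slice at a point $q$ as above, where $F_i$ and $F_j$ belong to the class and $m_{ij}\in\{3,6\}$. Since $\fs$ is semisimple, $\kappa(\fs,\mathfrak n)=0$. So the infimum may be taken over $\xi\in\fs$.

If $\mu=2$, it is attained at one half of a coroot. Hence $\lambda_i=\lambda_j$ if $m_{ij}=3$, while the two numbers differ by a factor $3$ if $m_{ij}=6$.

If $\mu=1$, then $4\lambda_i=\kappa(x_i,x_i)$. Let $u,v$ be two of the standard generators of $\mathfrak{so}(3)$. For $m_{ij}=3$ we can identify $(x_i,x_j)$ with $(u,v)$, and so $\lambda_i=\lambda_j$. Let $m_{ij}=6$ and $a_{ji}=-3$. By Lemma \ref{berman}, the assignments $(x_i,x_j)\mapsto(u,v)$ and $(x_i,x_j)\mapsto(u,3v)$ define homomorphisms of the six-dimensional algebra $\fs$ onto $\mathfrak{so}(3)$. Their kernels differ, since no automorphism takes $v$ to $3v$. So $\fs=\mathfrak{so}(3)\oplus\mathfrak{so}(3)$, with $x_i=(u,u)$ and $x_j=(v,3v)$. Therefore
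\[\lambda_i=a+b,\qquad \lambda_j=a+9b\qquad\mbox{for some }a,b>0.\]

In both cases $\lambda$ is constant on the conjugacy class, and yet it takes different values on two faces of the class that meet at $\pi/6$. This contradiction proves a).\fim

For the chambers that are not admissible we need a lemma from differential topology. It is a fibered form of Mazur's stable equivalence theorem \cite{Ma}, in the spirit of Casson and Gottlieb \cite{CG}. The factor $\Sp^3$ plays the role that a factor of Euler characteristic zero has in the product formula for concordances \cite{Ha}. We give a direct proof. The tangent bundle along the fibers of a bundle $Z\to X$ is denoted by $T^vZ$.

\begin{lema}
\label{stable}
Let $Z_0\to X$ and $Z_1\to X$ be fiber homotopy equivalent smooth bundles, where $X,Z_0,Z_1$ are closed manifolds and $\dim Z_0=\dim Z_1$. Let $\nu_k\to Z_k$ be euclidean vector bundles of the same rank $b>\dim Z_k+1$, such that $T^vZ_k\oplus\nu_k$ is stably trivial for $k=0,1$. Then $S(\nu_0)\times\Sp^3$ and $S(\nu_1)\times\Sp^3$ are isomorphic as smooth bundles over $X$.
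\end{lema}
\dem All maps, isotopies and collars in this proof are taken over $X$. Let $D_k$ be the disk bundle of $\nu_k$. By general position, a map $Z_k\to D_l$ is homotopic to an embedding, and homotopic embeddings are isotopic.

Deform a fiber homotopy equivalence to an embedding $Z_0\to\inte D_1$. Its normal bundle is stably isomorphic to $\nu_0$, and hence isomorphic to it since $b>\dim Z_0$. A tubular neighborhood gives an embedding $\phi_0:D_0\to\inte D_1$. A homotopy inverse gives $\phi_1:D_1\to\inte D_0$ in the same way. On the zero sections, $\phi_0\phi_1$ and $\phi_1\phi_0$ are isotopic to the inclusions. By isotopy extension and the uniqueness of tubular neighborhoods, the complements of their images are collars. Put
\[N_1=\phi_0\phi_1\phi_0(D_0),\quad N_2=\phi_0\phi_1(D_1),\quad N_3=\phi_0(D_0),\quad N_4=D_1.\]
Each of these sets lies in the interior of the next. Both $N_3\setminus\inte N_1$ and $N_4\setminus\inte N_2$ are collars. We call their outward coordinates $t_0$ and $t_1$ respectively, with values in $[0,1]$.

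The cobordism $\Theta=N_4\setminus\inte N_1$ has the boundary $\{t_0=0\}\cong S(\nu_0)$ on one side and $\{t_1=1\}=S(\nu_1)$ on the other. Enlarge it by infinite collars $\{t_0\leq0\}$ and $\{t_1\geq1\}$. Choose $\epsilon>0$ so small that
\begin{equation}
\label{cover}
\Theta\subset\{t_0<1-\epsilon\}\cup\{t_1>\epsilon\}.
\end{equation}
Let $u_0$ be a nonnegative multiple of $\partial_{t_0}$ that equals $\partial_{t_0}$ for $t_0\leq1-\epsilon$ and vanishes near $t_0=1$. Let $u_1$ be a nonnegative multiple of $\partial_{t_1}$ that equals $\partial_{t_1}$ for $t_1\geq\epsilon$ and vanishes near $t_1=0$. Extend both fields by zero. By (\ref{cover}), if we follow $u_0$ and then $u_1$, each for a time at least $2$, all of $\Theta$ is moved into $\{t_1>1\}$. Likewise, following $-u_1$ and then $-u_0$ moves all of $\Theta$ into $\{t_0<0\}$.

Let $v$ be the Hopf field on $\Sp^3$, of period $2\pi$. Choose finitely many disjoint flow boxes $U_l\times[0,\tau]$ and compact sets $U_l'\subset U_l$ such that every orbit meets some $U_l'\times\{0\}$. To find them, take a fine cover of $\Sp^2$ by disks, each meeting a bounded number of the others. Lift the disks one at a time to small disks in $\Sp^3$, and move each lift along the flow until it misses the previous ones.

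Let $a_0,a_1\geq0$ be smooth functions on $\Sp^3$, supported in the first halves and in the second halves of the boxes respectively. Choose them with integral at least $2$ over each segment $\{z\}\times[0,\tau]$, $z\in U_l'$. Consider the field
\[w_\delta=v+(a_0+\delta)u_0+(a_1+\delta)u_1.\]
The flow of $w_0$ takes $\Theta\times\Sp^3$ into $\{t_1>1\}$ at time $4\pi$, and into $\{t_0<0\}$ at time $-4\pi$. By compactness the same holds for $w_\delta$ with $\delta>0$ small. This field is transverse to both sides of the boundary of $\Theta\times\Sp^3$, and each of its trajectories crosses from one side to the other. It is tangent to the fibers over $X$, so its flow gives the isomorphism.\fim

Suppose now that two faces of a crystallographic chamber $C$ meet at the angle $\pi/6$, and let $Y$ be their intersection. In a finite Coxeter diagram an edge labelled $6$ is a whole component. So any other face that meets $Y$ is orthogonal to these two. The normal exponential map therefore identifies a neighborhood of $Y$, as a smooth orbifold, with the product of $Y$ and a sector of angle $\pi/6$. We replace this sector by one of angle $\pi/3$, by means of the map $z\mapsto z^2$. The result is a crystallographic chamber $C'$ with the same underlying space and the same other angles. Away from $Y$ it is the same smooth orbifold as $C$.

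\begin{prop}
\label{surgery}
If $C'$ has a split realization, then so does $C$.
\end{prop}
\dem \emph{Step 1: the Hopf map.} For type $G_2$ the space $\fp_J$ is $\R^8$ with an action of $SO(4)$. For type $A_2$ it is the space $\R^5$ of traceless symmetric matrices, with the action of $SO(3)$. One of the two normal subgroups $Sp(1)$ of $SO(4)$ acts on $\R^8$ by the Hopf action. The quadratic Hopf map $\eta:\R^8\to\R^5$ is equivariant with respect to $SO(4)\to SO(4)/Sp(1)=SO(3)$, see \cite{Mi}. It is a submersion away from $0$, and it induces $z\mapsto z^2$ on the sectors.

\emph{Step 2: a tube in the given realization.} Let $\Pi':M'\to C'$ be a split realization. Give $C'$ a metric that near $Y$ is the product of $Y$ with a flat sector, and give $M'$ a metric as in Proposition \ref{metric}. The local models show that $Z=\Pi'^{-1}(Y)$ is a closed submanifold of codimension $5$.

A short geodesic normal to $Z$ realizes the distance to $Z$. So it projects to a radial segment of the same length, that is,
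\[\Pi'(\exp_z\xi)=(\Pi'(z),q_z(\xi))\]
for small $\xi\in\nu_zZ$, where $q_z$ is a positively homogeneous, norm preserving map to the sector. Write $\Pi'$ in a local model with a product chart and differentiate along rays. This shows that $q_z$ is the orbit map of $\R^5$ composed with a linear isomorphism $\nu_zZ\to\R^5$, which locally depends smoothly on $z$. The isomorphism is an isometry because $q_z$ preserves norms.

A linear isometry of $\R^5$ that preserves each orbit preserves the trace of the cube, and hence the Jordan product. So it belongs to $SO(3)$. The isometries that identify $q_z$ with the orbit map thus form a principal $SO(3)$-bundle $Q\to Z$. After rescaling, a saturated tube around $Z$ has the form
\[\mathcal T=(Q\times D^5)/SO(3),\]
and on it $\Pi'$ is given by $\Pi'|_Z$ and the orbit map of $D^5$. By Step 1 its boundary is
\[X=(Q\times\Sp^7)/SO(4),\]
where $SO(4)$ acts on $Q$ through $SO(3)$ and acts freely on the product.

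\emph{Step 3: the new block.} Let $\R^{4n}$ be the sum of $n$ copies of the standard representation of $SO(4)$. Let $\mathcal V\to X$ be the associated vector bundle. The group $J(X)$ of stable fiber homotopy types of sphere bundles is finite \cite{At}. So we can choose $n$ such that $S(\mathcal V)$ is fiber homotopy equivalent to $X\times\Sp^{4n-1}$.

The group $SO(4)$ acts freely on $Q\times\Sp^{4n-1}$, because $Sp(1)$ acts freely on the sphere. On the quotient manifold choose a vector bundle $\zeta$ of large rank $b$, whose sum with the bundle associated to $\R^{4n}$ is trivial. Let $\mathcal P$ be the product of $\Sp^3$ with the pullback of $S(\zeta)$ to $Q\times\Sp^{4n-1}$. Then $SO(4)$ acts freely on $\mathcal P$, and $\mathcal P\to Q$ is an equivariant fiber bundle with connected fibers. Put
\[\mathcal N=(\mathcal P\times D^8)/SO(4).\]
The projection to $Q$ and the map $\eta$ induce a map $\mathcal N\to\mathcal T$. It is a fiber bundle over $\mathcal T\setminus Z\cong X\times(0,1]$.

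The restriction of this bundle to $X$ is $S(\nu)\times\Sp^3$, where $\nu$ is the pullback of $\zeta$ to $S(\mathcal V)$. The pullback of $\mathcal V$ to $S(\mathcal V)$ is $T^vS(\mathcal V)\oplus\R$. Hence $T^vS(\mathcal V)\oplus\nu$ is stably trivial. We apply Lemma \ref{stable} to $S(\mathcal V)$ and to $X\times\Sp^{4n-1}$ with a trivial vector bundle. It follows that $\mathcal N$ is trivial over $\mathcal T\setminus Z$, with the simply connected fiber
\[L=\Sp^{4n-1}\times\Sp^{b-1}\times\Sp^3.\]

\emph{Step 4: gluing.} Use a trivialization to glue $\mathcal N$ to $(M'\setminus Z)\times L$ over $\mathcal T\setminus Z$. We obtain a closed manifold $M$ with a map to $M'$. Let $\Pi:M\to C$ be its composition with $\Pi'$ and the identification of $C'$ with $C$.

Over $M'\setminus Z$ the map $M\to M'$ is a bundle with fiber $L$. So $\Pi$ has the required local form there, its fibers are connected, and its regular fibers have finite fundamental group. The block $\mathcal N$ is a $D^8$-bundle over $\mathcal P/SO(4)$ with structure group $SO(4)$. On it, the sector component of $\Pi$ is the orbit map of $D^8$. The $Y$-component is the bundle projection $\mathcal P/SO(4)\to Z$, which has connected fibers, followed by $\Pi'|_Z$. Hence $\Pi$ also has the required local form over $Y$, with the factor $A_2$ replaced by $G_2$, and its fibers over $Y$ are connected.\fim

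\begin{teo}
\label{leaf}
A Coxeter chamber is isometric to the leaf space of a singular riemannian foliation with closed leaves on a compact simply connected manifold if and only if it is crystallographic.
\end{teo}
\dem The condition is necessary by Proposition \ref{necessary}. For the converse we use induction on the number of pairs of faces that meet at the angle $\pi/6$. If there is no such pair, the chamber is admissible, and Proposition \ref{glue} gives a split realization. Proposition \ref{surgery} is the induction step. So every crystallographic chamber has a split realization, and Proposition \ref{metric} completes the proof.\fim

\section{Examples}

We close with three applications. The first shows how large the singular holonomy of a polar action can be.

\begin{ex}
\label{anygroup}
\emph{Every Coxeter system of finite rank belongs to a Coxeter chamber of dimension $4$.}
\end{ex}

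Take a $4$-ball for each generator $s_i$, and join two balls by an oriented $1$-handle whenever $m_{ij}<\infty$. Make the result connected and simply connected by connected sums and by surgeries on circles in the interior. The belt spheres of the handles cut the boundary into connected pieces $F_i$. Introducing a corner of angle $\pi/m_{ij}$ along each belt sphere gives the chamber. It has no corner of type $E_8$. So Theorem \ref{orbit} yields:

\begin{cor}
\label{groups}
A Coxeter system of finite rank belongs to the orbit space of a polar action of a compact connected Lie group on a compact simply connected manifold if and only if $m_{ij}\in\{2,3,4,6,\infty\}$ for all $i\neq j$, and $s_i$ is not conjugate to $s_j$ whenever $m_{ij}=6$.
\end{cor}

\begin{ex}
\emph{With one exception, all compact crystallographic hyperbolic simplices are orbit spaces of polar actions on compact simply connected manifolds.}
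\end{ex}

In dimension at least $3$ these simplices have no angle $\pi/6$, and their dimension is at most $4$ \cite{Davis}. In a triangle, two sides that meet at $\pi/6$ are conjugate only if both other angles are $\pi/3$. So Theorem \ref{orbit} applies to all of them except the triangle with angles $\pi/3,\pi/3,\pi/6$. The sections of these actions are hyperbolic manifolds.

Consider for instance the tetrahedron whose diagram is a cycle with $m_{12}=m_{23}=m_{34}=3$ and $m_{41}=4$. No Cartan matrix with this Coxeter group is symmetrizable. The graph of Proposition \ref{data} can be taken to consist of two paths with vertices $1,2,3,4$ and $1',2',3',4'$, together with edges from $4$ to both $1$ and $1'$. The vertex $4'$ has no neighbor in $S_1$, and this is what allows the cycle to close.

\begin{ex}
\emph{The hyperbolic triangle with angles $\pi/3,\pi/3,\pi/6$ is a leaf space but not an orbit space.}
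\end{ex}

Here $C'$ is diffeomorphic to the euclidean equilateral triangle, and one application of Proposition \ref{surgery} suffices. We obtain a singular riemannian foliation of codimension two on a compact simply connected manifold. Its leaf space is the given triangle, and all its infinitesimal foliations are homogeneous. By Theorem \ref{orbit}, no proper isometric action of a connected Lie group on a complete simply connected manifold has this orbit space.

\end{document}
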